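\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Kot}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\TT}{\mathfrak t}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{Kottwitz's Formula and the Trace Formula, Class by Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

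\begin{abstract}
Let $G$ be a cuspidal reductive group over $\Q$. For $\mathrm{GSp}_4(\Z)$, Spallone showed that the central terms of Kottwitz's stable formula, evaluated at a pseudocoefficient of a regular discrete series representation, add up to the central-unipotent terms of the trace formula. He predicted that this holds in general. We prove his prediction, for all discrete series representations and all Hecke operators, in a finer form: the two formulas agree separately for each Levi subgroup $M$ and each geometric conjugacy class in $M$. The class belonging to a singular element of an endoscopic group is read off from the Springer correspondence. For adjoint Chevalley groups at level one, we obtain the contribution of each unipotent class in terms of Bernoulli numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\Q$, and $\pi$ a discrete series representation of $G(\R)$. The multiplicity of $\pi$ in $L^2(\Gamma\backslash G(\R))$, for a congruence subgroup $\Gamma$, generalizes the dimension of a space of cusp forms. To compute it, or the trace of a Hecke operator $h$ on the $\pi$-isotypic space, one applies the trace formula to $f=f_\pi h$, where $f_\pi$ is a pseudocoefficient of $\pi$. The geometric side of Arthur's invariant formula \cite{ITF} is
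\begin{equation}\label{arthur}
I(f)=\sum_M (n^G_M)^{-1}\sum_{\gm} a^M(S,\gm)\,I_M(\gm,f).
\end{equation}
Here $M$ runs over conjugacy classes of Levi subgroups, $S$ is a large finite set of places, and $\gm$ runs over $(M,S)$-equivalence classes in $M(\Q)$. If one sums over the $L$-packet of $\pi$, only semisimple $\gm$ survive \cite{A89}. For a single $\pi$ the other elements do contribute, and their coefficients $a^M(S,\gm)$ are hard to determine (see \cite{HW}, \cite{Ch}).

Kottwitz \cite{SVAF} introduced a different expression,
\begin{equation}\label{kottwitz}
\Kot(f)=\sum_H\iota(G,H)\sum_L\sum_\delta ST_g(f^H,\delta,L).
\end{equation}
The sums are over elliptic endoscopic groups $H$, Levi subgroups $L$ of $H$, and stable classes of \emph{semisimple} elements $\delta\in L(\Q)$, and the coefficients are explicit. Spallone \cite{Sp} conjectured that $\Kot(f)$ is the trace of $h$ when $\pi$ is regular. His main theorem concerns $\mathrm{GSp}_4$ at level one. It says that the terms of (\ref{kottwitz}) with $\delta$ central add up to the central-unipotent part of the multiplicity, as computed by Wakatsuki \cite{WakMult}. He expected central terms to match central-unipotent terms for other groups as well.

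The conjecture on the total was later proved by Peng \cite{Peng}. His proof uses Arthur's stabilization \cite{STF}, and hence the weighted fundamental lemma, which was completed recently in \cite{HD}. Ferrari \cite{Fe} had given another formula for the total, using iterated endoscopic groups. Less is known about the individual classes. The elliptic semisimple classes of $G$ were stabilized by Langlands \cite{Debuts} and Kottwitz \cite{K86}, and they account for the $(G,H)$-regular $\delta$. The unipotent terms of $\mathrm{SL}_2$ are treated in \cite{LL}. For holomorphic discrete series of $\mathrm{Sp}_{2n}$, Wakatsuki \cite{Wak} showed that most unipotent classes contribute nothing, and expressed the others by Shintani zeta values. Arthur's stabilization keeps track of Levi subgroups and semisimple parts, so a comparison at that level of detail can presumably be extracted from \cite{STF} and \cite{Peng}. It does not separate the classes which share a semisimple part.

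In this paper we match the two formulas one class at a time. Let $G^*$ be the quasisplit inner form of $G$. A \emph{type} is a $G^*(\Q)$-conjugacy class of pairs $(M,C)$, where $M$ is a Levi subgroup of $G^*$ and $C$ is a conjugacy class in $M(\C)$. Each term of (\ref{arthur}) has an evident type.

In a term of (\ref{kottwitz}), the group $L$ is an elliptic endoscopic group for some Levi subgroup $M$, and $\delta$ has an image $\sigma\in M(\C)$. The product of the positive coroots of $L_\delta^\circ$ generates an irreducible representation of the Weyl group of $M_\sigma^\circ$. This is the Springer representation of a unipotent element $u\in M_\sigma^\circ$. We give the term the type $(M,C)$, where $C$ is the class of $\sigma u$. Write $I(f,M,C)$ and $\Kot(f,M,C)$ for the sums of the terms of type $(M,C)$.

As in \cite{Sp}, the notation $f^H$ presupposes that each embedding $\hat H\to\hat G$ has been extended to $L$-groups. We assume this throughout, and do not treat the variant of (\ref{kottwitz}) with $z$-extensions. The assumption is automatic if $G_{\mathrm{der}}$ is simply connected, or if $G$ is split with connected center.

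\begin{thm}\label{main}
Let $G$ be a cuspidal connected reductive group over $\Q$. Let $\pi$ be any discrete series representation of $G(\R)$, let $h$ be any element of the Hecke algebra of $G(\Aff_f)$, and put $f=f_\pi h$. For all sufficiently large $S$ and every type $(M,C)$,
\[ I(f,M,C)=\Kot(f,M,C). \]
\end{thm}

The first statement of the following corollary is Spallone's prediction.

\begin{cor}\label{central}
Let $z\in G(\Q)$ be central. The sum of the terms of (\ref{arthur}) in which $z^{-1}\gm$ is unipotent equals the sum of the terms of (\ref{kottwitz}) with $\delta=z$. More precisely, let $U$ be a unipotent class of $G(\C)$. The terms for which the class of $z^{-1}\gm$ induces to $U$ match the terms for which the product of the positive coroots of $L$ generates the Springer representation of $U$.
\end{cor}

Theorem \ref{main} is also a vanishing theorem, since most types do not occur in (\ref{kottwitz}). For instance, the cuspidal elliptic endoscopic groups of split $E_8$ have types $E_8$, $E_7\times A_1$ and $D_8$. So in the part $M=G$ of (\ref{arthur}), only three of the seventy unipotent classes can contribute, whatever $\pi$ and $h$ may be. They have dimensions $0$, $112$ and $128$. In Theorem \ref{levelone} we evaluate every unipotent type for adjoint Chevalley groups at level one.

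The proof has three steps. First we express the terms belonging to a Levi subgroup $M$, in both formulas, through the corresponding formulas for $M$. Next we show that $I(f)=\Kot(f)$. This is essentially Peng's theorem. We prove it directly, in the normalization and generality that we need, without Arthur's stabilization or the weighted fundamental lemma. The argument uses Iwahori functions with regular support, an idea from Flicker \cite{Fl} and Labesse \cite{Lab}. Finally we vary the weight of $\pi$. Each term becomes an exponential polynomial whose coefficients lie in a Springer representation, and this separates the classes. The link between nilpotent orbital integrals and Springer representations is due to Barbasch--Vogan \cite{BV}, Hotta--Kashiwara \cite{HK} and Rossmann \cite{Ro90}. Our rule for matching classes is Lusztig's \cite{Lu}, and it also appears in Assem's conjectures on $p$-adic transfer \cite{As}.

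The paper is arranged as follows. Sections \ref{prelim} and \ref{formulas} fix notation and recall the two formulas. Section \ref{real} contains two lemmas on discrete series characters, which are applied to Levi subgroups in Section \ref{levi}. The totals are compared in Sections \ref{inner} and \ref{prime}. We vary the weight in Section \ref{weight}, and prove Theorem \ref{main} in Section \ref{comparison}. Section \ref{integral} treats level one.

\section{Preliminaries and Notation}\label{prelim}

Let $X$ be a connected reductive group over $\Q$, and $A_X$ the maximal split torus in its center. We call $X$ cuspidal if $X_\R$ has a maximal torus $T$ with $T/A_X$ anisotropic. Such tori, and their real points, are called elliptic. Write $\Omega_X$ and $\Omega_{X,\R}$ for the absolute and real Weyl groups of $T$, and $d(X)$ for the index of the second in the first. Write $q(X)$ for half the dimension of the symmetric space of $X_{\mathrm{der}}(\R)$, $e(\cdot)$ for the Kottwitz sign, and $\tau(X)$ for the Tamagawa number. If $\ol X$ is the inner form of $X_\R$ which is anisotropic modulo $A_X$, put
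\[ \ol v(X)=e(\ol X)\vol\bigl(\ol X(\R)/A_X(\R)^+\bigr). \]

For a Levi subgroup $M$ of $X$, put $n^X_M=[N_X(M)(\Q):M(\Q)]$ and $\eps_M=(-1)^{\dim A_M/A_X}$. Let $D^X_M(\gm)$ be the determinant of $1-\mathrm{Ad}(\gm)$ on $\mathrm{Lie}(X)/\mathrm{Lie}(M)$. The absolute values of the rational characters of $M$ define a map $\log_M:M(\C)\to\mathfrak a_M$. The set $\mathcal P(M)$ of parabolic subgroups with Levi component $M$ indexes the open chambers $\mathfrak a_P^+$ of $\mathfrak a_M$.

As in \cite{Sp}, test functions are regarded as measures, $e_K$ is the probability measure on a compact open set $K$, and $h_M$ is the constant term of $h$. Measures at the real place are taken modulo $A_X(\R)^+$. Connected centralizers $J$ carry Tamagawa measures, so that $J(\Q)A_J(\R)^+\backslash J(\Aff)$ has volume $\tau(J)$. For $\delta\in X(\Q_p)$ semisimple and $J=X_\delta^\circ$, the stable orbital integral is that of \cite[\S5]{K86}:
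\[ SO_\delta=\sum_x e(J_x)\,O_{\delta_x},\qquad x\in\ker[H^1(\Q_p,J)\to H^1(\Q_p,X)]. \]
It is a stable distribution \cite[\S3]{K88}. For $\delta\in X(\Q)$ put $\iota^X(\delta)=[X_\delta(\Q):J(\Q)]$ and $\ol\iota^X(\delta)=|(X_\delta/J)(\Q)|$.

\subsection{Cohomological Invariants}

Write $\Gamma_F$ for the absolute Galois group of $F$, and $\pi_1(X)$ for the algebraic fundamental group. By \cite{K84} and \cite{K88},
\[ \tau(X)=|\pi_1(X)_{\Gamma_\Q,\tors}|\cdot|\ker^1(\Q,X)|^{-1}. \]
For a maximal torus $T$ of $X_\R$ put $\mathcal E(T)=\im[H^1(\R,T_\simp)\to H^1(\R,T)]$. This group does not change if $X$ is replaced by a Levi subgroup containing $T$. For $T$ elliptic, put
\[ k(X)=|\mathcal E(T)|,\qquad \ell(X)=|H^1(\R,T)|. \]

\begin{lemma}\label{coh}
Let $X$ be cuspidal, with elliptic torus $T$.
\begin{enumerate}
\item The map $H^1(\R,T)\to\pi_1(X)_{\Gamma_\Q,\tors}$ is surjective.
\item If $M$ is a cuspidal Levi subgroup, then $\tau(M)k(M)/\ell(M)=\tau(X)k(X)/\ell(X)$.
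\item If $X$ is a torus, then $H^2(\Q,X)\to\prod_{p<\infty}H^2(\Q_p,X)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the surjections
\[ X_*(T)_{\Gamma_\R}\to\pi_1(X)_{\Gamma_\R}\to\pi_1(X)_{\Gamma_\Q}. \]
All three groups have rank $\dim A_X$. So the kernels are finite, and the maps are surjective on torsion. The torsion of the first group is $H^1(\R,T)$, which gives (1).

The first kernel is $\mathcal E(T)$. If $k'(X)$ is the order of the second, then
\[ \ell(X)=\tau(X)\,k(X)\,k'(X)\,|\ker^1(\Q,X)|. \]
It is standard that $\ker^1$ is the same for $X$ and $M$. The kernel $Y$ of $\pi_1(M)\to\pi_1(X)$ is a permutation module. Thus $Y_{\Gamma_\R}$ and $Y_{\Gamma_\Q}$ are free, and the sequence $0\to Y\to\pi_1(M)\to\pi_1(X)\to0$ stays exact on both kinds of coinvariants. Both free groups have rank $\dim A_M/A_X$, so $Y_{\Gamma_\R}=Y_{\Gamma_\Q}$. The snake lemma gives $k'(M)=k'(X)$, and (2) follows.

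For (3), use the Tate--Nakayama sequence
\[ \bigoplus_vH^1(\Q_v,X)\to X_*(X)_{\Gamma_\Q,\tors}\to H^2(\Q,X)\to\bigoplus_vH^2(\Q_v,X)\to\mathrm{Hom}(X^*(X)^{\Gamma_\Q},\Q/\Z). \]
The first map is onto by (1). The last is injective on $H^2(\R,X)$, because that group is dual to a quotient of $X^*(X)^{\Gamma_\R}=X^*(X)^{\Gamma_\Q}$.
\end{proof}

\subsection{Pseudocoefficients}

Let $X$ be cuspidal, with elliptic torus $T$. We allow discrete series representations to have nonunitary central characters. They are the representations $\pi(\chi,B)$, where $B\supseteq T_\C$ is a Borel subgroup and $\chi$ is a quasicharacter of $T(\R)$ with $d\chi+\rho_B$ strictly dominant. On regular elements of $T(\R)$ the character is
\begin{equation}\label{char}
\Theta_{\pi(\chi,B)}(t)=(-1)^{q(X)}\sum_{w\in\Omega_{X,\R}}\frac{\chi(wt)}{\Delta_B(wt)},\qquad \Delta_B(t)=\prod_{\alpha>0}(1-\alpha(t)^{-1}).
\end{equation}

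We normalize pseudocoefficients by $\tr\pi(f_\pi)=1$. By \cite{CD} they can all be chosen with support in one set which is compact modulo $A_X(\R)^+$. Let $\CC(X)$ be their span. If $\Pi$ is the $L$-packet of $\pi$, put $\Theta_\Pi=\sum_{\pi'\in\Pi}\Theta_{\pi'}$. (In \cite{Sp} a sign $(-1)^{q(X)}$ is attached to both the pseudocoefficient and the stable character. We omit both.) For regular $\gm\in X(\R)$ define
\[ \Theta_{f_\pi}(\gm)=\Theta_\pi(\gm^{-1}),\qquad S\Theta_{f_\pi}(\gm)=\Theta_\Pi(\gm^{-1}), \]
and extend linearly to $f_\infty\in\CC(X)$. The regular orbital integrals of $f_\infty$ vanish off the elliptic set. At strongly regular elliptic elements,
\begin{equation}\label{orb}
O_\gm(f_\infty)=\ol v(T)^{-1}\Theta_{f_\infty}(\gm),\qquad SO_\gm(f_\infty)=\ol v(T)^{-1}S\Theta_{f_\infty}(\gm).
\end{equation}

\subsection{Transfer}\label{transfer}

From now on $G$ is cuspidal. For each elliptic endoscopic triple $(H,s,\eta)$, fix an extension of $\eta$ to $L$-groups which is bounded on the Weil group. Fix also Langlands--Shelstad factors $\Delta_v$, including the term $\Delta_{IV}$, which satisfy the product formula. Other choices multiply $f^H$ by an automorphic character, and do not change the terms of (\ref{kottwitz}). Every elliptic endoscopic group of a Levi subgroup $M$ is a Levi subgroup of some $H$. So our assumption on $L$-embeddings passes to $M$.

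We use transfer and the fundamental lemma for the unit element (\cite{Sh}, \cite{Wal}, \cite{Ngo}). If $K_p$ is hyperspecial and $H$ is ramified at $p$, then $e_{K_p}$ has transfer $0$ \cite[\S7]{K86}. Hence only finitely many $H$ matter for a given $h$. The transfer of $f_\infty\in\CC(G)$ is $0$ unless $H$ is cuspidal. In that case it can be taken in $\CC(H)$, and it involves only packets whose parameters are discrete for $G$ (\cite{Sh}, \cite[\S7]{K90}).

We also need the $K$-group of $G$ (\cite[\S2]{A99}, \cite[I, \S4]{STF}). This is the family of inner forms $G_\alpha$ indexed by $\im[H^1(\Q,G_\simp)\to H^1(\Q,G)]$, a set which maps bijectively to its analogue over $\R$. It has the following properties.
\begin{itemize}
\item Every inner form of $G^*$ with the same class as $G$ in $H^2(\Q,Z(G_\simp))$ occurs among the $G_\alpha$. Each $G_\alpha(\Aff_f)$ is identified with $G(\Aff_f)$.
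\item Let $\gm\in G_\alpha(\R)$ be strongly regular, with centralizer $T$. The classes $\gm_x$ in $\coprod_\beta G_\beta(\R)$ stably conjugate to $\gm$ are indexed by $x\in\mathcal E(T)$. The dual of $\mathcal E(T)$ is $\pi_0(\hat T^{\Gamma_\R}/Z(\hat G)^{\Gamma_\R})$.
\item The factor $\Delta_\infty$ extends to a transfer factor on each $G_\alpha(\R)$. The product formula holds on each $G_\alpha(\Q)$, and $\Delta_\infty(\delta,\gm_x)=\langle x,s\rangle\Delta_\infty(\delta,\gm)$.
\end{itemize}
For $f_\infty\in\CC(G)$, we extend $\Theta_{f_\infty}$ by zero to the other groups $G_\alpha(\R)$.

\subsection{Springer Representations}\label{springer}

Let $J$ be a connected complex reductive group with Cartan subalgebra $\TT$. Write $\wp_J$ for the product of its positive roots, and $\varpi_J\in\Sym(\TT)$ for the product of its positive coroots. For $u\in J$ unipotent, put $d_u=\frac12(\dim J_u-\dim\TT)$.

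The Springer correspondence attaches a unipotent class $u_E$ to each irreducible representation $E$ of $\Omega_J$. We normalize it so that the sign character gives the class $1$. By \cite{BM}, $E$ does not occur in $\Sym^i(\TT)$ for $i<d_{u_E}$. Moreover, for each $u$, exactly one $E$ with $u_E=u$ occurs in degree $d_u$, and it occurs once. This subspace
\[ V(J,u)\subseteq\Sym^{d_u}(\TT) \]
is the Springer representation of $u$. Its elements are harmonic. The spaces $V(J,u)$ for distinct classes are nonisomorphic, and hence linearly independent.

Suppose that the coroots of $J'$ are those coroots of $J$ which are trivial on a given element of the dual torus. Lusztig \cite{Lu} shows that truncated induction takes special representations of $\Omega_{J'}$ to Springer representations of $\Omega_J$. For the sign character this says that
\begin{equation}\label{lusztig}
\varpi_{J'}\in V(J,u)\quad\text{for a unique unipotent class $u$ of $J$.}
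\end{equation}

\section{The Two Formulas}\label{formulas}

Let $f=f_\infty h$, with $f_\infty\in\CC(G)$. Because our pseudocoefficients have a common support, the set $S$ in (\ref{arthur}), and the finite set of $(M,\gm)$ which can contribute, may be chosen independently of $f_\infty$ \cite[II, \S3]{ITF}. The function $f_\infty$ is cuspidal, and its traces are supported on regular infinitesimal characters. So by \cite[\S3]{A89} only cuspidal $M$ contribute,
\begin{equation}\label{split}
I_M(\gm,f)=I_M(\gm,f_\infty)\,I^M_M(\gm,h_M),
\end{equation}
and
\begin{equation}\label{spectral}
I(f_\pi h)=\sum_{\pi'}m_{\mathrm{disc}}(\pi')\tr\pi'_\infty(f_\pi)\tr\pi'_f(h).
\end{equation}
Here $I^M_M$ is the normalized invariant orbital integral on $M$. The representation $\pi'$ runs over the discrete automorphic spectrum with the same character as $\pi$ on $A_G(\R)^+$.

Now let $H$ be quasisplit and cuspidal, $L$ a cuspidal Levi subgroup, and $f'=f'_\infty h'$ with $f'_\infty\in\CC(H)$. On an elliptic torus of $L$, the function $|D^H_L|^{1/2}S\Theta_{f'_\infty}$ has a continuous extension \cite[\S4]{A89}, which we denote by $\Psi_L(\cdot,f'_\infty)$. For $\delta\in L(\Q)$ elliptic in $L(\R)$, Kottwitz's term \cite[\S5]{Sp} is
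\begin{equation}\label{term}
ST_g(f',\delta,L)=\frac{\eps_L\,\tau(L)\,k(L)}{n^H_L\,k(H)}\cdot\frac{SO_\delta(h'_L)\,\Psi_L(\delta,f'_\infty)}{\ol\iota^L(\delta)\,\ol v(L^\circ_\delta)}.
\end{equation}
Write $ST_g(f')$ for the sum over $L$ and over stable classes $\delta$. For given $h'$, the classes which can contribute form a finite set independent of $f'_\infty$. Indeed they are bounded at the finite places, and then at the real place by ellipticity and the product formula. In (\ref{kottwitz}) we have $\iota(G,H)=\tau(G)\tau(H)^{-1}|\Out(H)|^{-1}$, where $\Out(H)$ is the group of outer automorphisms of the endoscopic triple.

\begin{defn}
Let $(H,L,\delta)$ index a term of (\ref{kottwitz}). Let $M$ be the Levi subgroup of $G^*$ for which $L$ is an elliptic endoscopic group. Identify a maximal torus of $L_\C$ containing $\delta$ with a maximal torus of $M_\C$ in the usual way, and let $\sigma$ be the image of $\delta$. Apply (\ref{lusztig}) with $J=M^\circ_\sigma$ and $J'=L^\circ_\delta$. The type of the term is $(M,C)$, where $C$ is the class of $\sigma u$.
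\end{defn}

Note that this $M$ is cuspidal, and that $u=1$ exactly when $\delta$ is $(M,L)$-regular. We identify Levi subgroups of $G$ with their transfers to $G^*$. If $M$ does not come from $G$, then $I(f,M,C)$ is an empty sum. We write $I^M$ and $\Kot^M$ for the two formulas of the group $M$.

\section{The Real Place}\label{real}

Fix $f_\infty\in\CC(G)$.

\begin{lemma}\label{fP}
Let $M$ be a cuspidal Levi subgroup of $G$, and $P\in\mathcal P(M)$. There is an $f_P\in\CC(M)$ with the following properties, for $\gm\in M(\R)$ with $\log_M\gm$ in the closure of $\mathfrak a_P^+$.
\begin{enumerate}
\item If $\gm$ is $G$-regular and elliptic in $M(\R)$, then $\Theta_{f_P}(\gm)=|D^G_M(\gm)|^{1/2}\Theta_{f_\infty}(\gm)$.
\item For all such $\gm$, semisimple or not, $I_M(\gm,f_\infty)=\eps_M I^M_M(\gm,f_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Theta=\Theta_{f_\infty}$ is a single discrete series character. Let $\lambda$ be its infinitesimal character. Let $T$ be an elliptic torus of $M$, and write $T(\R)=T^1\times A_M(\R)^+$ with $T^1$ compact. Choose a Borel subgroup with $T_\C\subseteq B\subseteq P_\C$.

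On $T_P=T^1\times\exp\mathfrak a_P^+$, the roots in the unipotent radical of $P$ have absolute value greater than $1$. In particular no real root takes the value $1$. By Harish-Chandra's theory, $\Delta_B\Theta$ is analytic on $T_P$, and is locally a combination of the exponentials $e^{w\lambda-\rho_B}$. Expanding in a Fourier series on $T^1$, we see that it is a finite linear combination of quasicharacters of $T(\R)$. On $T_P$ we have
\[ \Delta_{B\cap M}\,|D^G_M|^{1/2}\,\Theta=\delta_P^{1/2}\Delta_B\Theta. \]
So $|D^G_M|^{1/2}\Theta$ is a combination of functions $\chi/\Delta_{B\cap M}$ with $d\chi+\rho_{B\cap M}$ regular. It is also invariant under $\Omega_{M,\R}$. Averaging over this group and using (\ref{char}), we find that it is a combination of discrete series characters of $M(\R)$. This gives $f_P$, and (1) follows on the closure of $T_P$ by continuity.

For $G$-regular $\gm$, Arthur \cite[\S4]{A89} shows that $I_M(\gm,f_\infty)$ vanishes unless $\gm$ is elliptic in $M(\R)$, and that it then equals
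\[ \eps_M\,\ol v(T)^{-1}|D^G_T(\gm)|^{1/2}\Theta_{f_\infty}(\gm). \]
With (1) and (\ref{orb}), this gives (2) for $G$-regular $\gm$.

Next suppose that $\log_M\gm\in\mathfrak a_P^+$, and that the connected centralizer of the semisimple part of $\gm$ lies in $M$. Near that semisimple part, $I_M(\cdot,f_\infty)$ is the orbital integral of a function on $M(\R)$ \cite[I, \S2]{ITF}. Regular orbital integrals determine all the others, so (2) holds for $\gm$.

Finally, for cuspidal $f_\infty$ and any $\gm$, one has $I_M(\gm,f_\infty)=\lim_{a\to1}I_M(a\gm,f_\infty)$, with $a\in A_M(\R)$ in general position. This is because the terms for larger Levi subgroups in Arthur's defining limit vanish by descent \cite[\S5]{A89}. Taking $a\in\exp\mathfrak a_P^+$ gives (2) in general.
\end{proof}

Let $\gm\in G_\alpha(\R)$ be strongly regular, with centralizer $T$. An element $\kappa\in\hat T^{\Gamma_\R}/Z(\hat G)^{\Gamma_\R}$ determines a real endoscopic group $H_\kappa$, and a stable class $\delta_\kappa$ in it with image $\gm$. Call $\kappa$ cuspidal if the elliptic torus of $G$ transfers to $H_\kappa$. If $H_\kappa$ needs a $z$-extension, we use one in the next lemma. The summands do not depend on it.

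\begin{lemma}\label{inversion}
We have
\[ \Theta_{f_\infty}(\gm)=k(G)^{-1}\sum_{\kappa\ \mathrm{cuspidal}}\Delta_\infty(\delta_\kappa,\gm)^{-1}\,S\Theta_{f_\infty^{H_\kappa}}(\delta_\kappa). \]
\end{lemma}

\begin{proof}
Suppose first that $\gm$ is elliptic. Then every $\kappa$ is cuspidal, and the $\kappa$ form the dual group of $\mathcal E(T)$, of order $k(G)$. By (\ref{orb}) the summand equals $\sum_x\langle x,\kappa\rangle\Theta_{f_\infty}(\gm_x)$. So the formula is Fourier inversion.

In general, the sum over $\kappa$ may be written
\[ \sum_H|\Out(H)|^{-1}\sum_\delta\Delta_\infty(\delta,\gm)^{-1}S\Theta_{f_\infty^H}(\delta). \]
Here $H$ runs over the real endoscopic groups sharing the elliptic torus of $G$, and $\delta$ over the stable classes with image $\gm$. After twisting and rescaling, we may assume that the representations involved are unitary and that $|\Delta_\infty|=\Delta_{IV}$. For a packet $\Pi$ occurring in $f^H_\infty$, the complex conjugate of $\sum_\delta\Delta_\infty(\delta,\gm)^{-1}\Theta_\Pi(\delta^{-1})$ is then the endoscopic lift of $\Theta_\Pi$. By Shelstad's identities \cite{Sh}, this lift is a combination of discrete series characters of $G_\alpha(\R)$. So both sides of the lemma are such combinations. They agree on the elliptic set, and hence everywhere.
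\end{proof}

\section{Levi Subgroups}\label{levi}

\begin{prop}\label{descent}
Let $(M,C)$ be a type with $M$ cuspidal. If $M$ does not come from $G$, then $\Kot(f,M,C)=0$.

If $M$ is a Levi subgroup of $G$, let $C_1,\dots,C_m$ be the conjugates of $C$ under $N_G(M)(\Q)$. Choose $P_i\in\mathcal P(M)$ with $\log_MC_i$ in the closure of $\mathfrak a_{P_i}^+$. Then
\[ I(f,M,C)=\frac{\eps_M}{n^G_M}\sum_iI^M(f_{P_i}h_M,M,C_i),\qquad
\Kot(f,M,C)=\frac{\eps_M}{n^G_M}\sum_i\Kot^M(f_{P_i}h_M,M,C_i). \]
\end{prop}

\begin{proof}
The formula for $I$ follows from (\ref{split}) and Lemma \ref{fP}. We turn to $\Kot$.

Let $(L,s_L,\eta_L)$ be an elliptic endoscopic triple for $M$, with $s_L$ normalized modulo $Z(\hat M)$ as in \cite[I]{STF}. The elements
\begin{equation}\label{coset}
s\in s_LZ(\hat M)^{\Gamma_\Q}/Z(\hat G)^{\Gamma_\Q}
\end{equation}
give endoscopic groups $H_s$ of $G$ having $L$ as a Levi subgroup. We use the following rearrangement (\cite[I, Lemma 10.2]{STF}, compare \cite[\S2.4]{Morel}). A sum over pairs $(H,L)$ with $H$ elliptic, weighted by $(|\Out(H)|\,n^H_L)^{-1}$, equals the corresponding sum over triples $(M,L,s)$ with $H_s$ elliptic, weighted by $(n^G_M\,|\Out(L)|)^{-1}$. Here $n^G_M$ is computed in $G^*$.

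For cuspidal $H$ and $L$ we have $\ell(H)=\ell(G)$, $\ell(L)=\ell(M)$ and $\eps_L=\eps_M$. Applying Lemma \ref{coh}(2) to $H$ and to $G$ gives
\begin{equation}\label{const}
\frac{\tau(G)\,\tau(L)\,k(L)}{\tau(H)\,k(H)}=\frac{\tau(G)\,\ell(L)}{\ell(G)}=\frac{\tau(M)\,k(M)}{k(G)}.
\end{equation}
Therefore
\[ \Kot(f,M,C)=\frac{\eps_M}{n^G_M}\sum_L\iota(M,L)\,\tau(L)\sum_\delta\frac{Q(\delta)}{\ol\iota^L(\delta)\,\ol v(L^\circ_\delta)}, \]
where $\delta$ runs over the classes of the given type and
\[ Q(\delta)=\frac{k(M)}{k(G)}\sum_sSO_\delta\bigl((h^{H_s})_L\bigr)\,\Psi_L(\delta,f_\infty^{H_s}). \]
The last sum is over those $s$ for which $H_s$ is elliptic and cuspidal. We must show that $Q(\delta)=0$ if $M$ does not come from $G$. Otherwise we must show that
\begin{equation}\label{goal}
Q(\delta)=SO_\delta\bigl((h_M)^L\bigr)\,S\Theta_{(f_P)^L}(\delta),
\end{equation}
where $P=P_i$ if $\delta$ gives the class $C_i$.

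If $M$ fails to transfer to $G$ over some $\Q_p$, then no $G$-regular element of $L(\Q_p)$ has an image in $G(\Q_p)$, and $Q(\delta)=0$. So assume that $M$ transfers at every prime. We claim that it then comes from some $G_\alpha$.

Choose a maximal $\Q$-torus $T'$ of $M$ which is elliptic over $\R$ and at the primes where $G$ is not quasisplit. It transfers to $G$ at every prime. Let $T'_\simp$ be its preimage in $G^*_\simp$. The image of the class of $G$ under
\[ H^2(\Q,Z(G_\simp))\to H^2(\Q,T'_\simp) \]
vanishes at every prime, so it vanishes by Lemma \ref{coh}(3). Thus the class of $G$ is the boundary of an element of $H^1(\Q,T'_\ad)$. Twisting $G^*$ by this element gives a group $G_\alpha$ to which $M$ transfers. From now on regard $M$ as a subgroup of $G_\alpha$, taking $G_\alpha=G$ when possible.

Transfer factors are compatible with restriction to Levi subgroups. For $\delta\in L(\Q_v)$ and $\gm\in M(\Q_v)$,
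\[ \Delta_v^{G,H_s}(\delta,\gm)=\omega_{s,v}(\delta)\,|D^G_M(\gm)|_v^{1/2}\,|D^{H_s}_L(\delta)|_v^{-1/2}\,\Delta_v^{M,L}(\delta,\gm). \]
Here $\omega_{s,v}$ is a constant times a stably invariant character of $L(\Q_v)$, which accounts for the choices in Section \ref{transfer}. By the product formulas, $\prod_v\omega_{s,v}=1$ on $L(\Q)$. So $(h^{H_s})_L$ and $\prod_p\omega_{s,p}\cdot(h_M)^L$ have the same stable orbital integrals. It follows that $Q(\delta)=SO_\delta((h_M)^L)\,Q_\infty(\delta)$, where
\[ Q_\infty(\delta)=\frac{k(M)}{k(G)}\sum_s\omega_{s,\infty}(\delta)^{-1}\Psi_L(\delta,f_\infty^{H_s}). \]

The function $Q_\infty$ is continuous on an elliptic torus of $L(\R)$. We may therefore compute it at a strongly $G$-regular real point $\delta$. Let $\gm\in M(\R)$ be an image of $\delta$, with centralizer $T$. Apply Lemma \ref{inversion} to $\gm_x$, multiply by $\langle x,s_L\rangle$, and sum over the $k(M)$ elements $x\in\mathcal E(T)$. Only the $\kappa$ in the connected component of $s_L$ survive. Since $M$ is cuspidal,
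\[ (\hat T^{\Gamma_\R})^\circ=(Z(\hat M)^{\Gamma_\R})^\circ=(Z(\hat M)^{\Gamma_\Q})^\circ. \]
As $Z(\hat M)^{\Gamma_\Q}/Z(\hat G)^{\Gamma_\Q}$ is connected, that component is exactly the global set (\ref{coset}). Its cuspidal elements are the $s$ with $H_s$ elliptic and cuspidal. Multiplying by $|D^G_M(\gm)|^{1/2}\Delta^{M,L}_\infty(\delta,\gm)$, we obtain
\[ Q_\infty(\delta)=\Delta_\infty^{M,L}(\delta,\gm)\sum_{x\in\mathcal E(T)}\langle x,s_L\rangle\,|D^G_M(\gm)|^{1/2}\,\Theta_{f_\infty}(\gm_x). \]

Only the $\gm_x$ lying in $G(\R)$ contribute. If there is one, then $x$ gives a class in $H^1(\R,M_\simp)=H^1(\Q,M_\simp)$. Twisting by this class turns $G_\alpha$ into $G$, so $M$ comes from $G$. This proves the vanishing statement. If $M\subseteq G$, the $\gm_x$ in $G(\R)$ are the stable conjugates of $\gm$ in $M(\R)$. By Lemma \ref{fP}(1) and (\ref{orb}), we then have $Q_\infty=S\Theta_{(f_P)^L}$ over the closed chamber of $P$. This is (\ref{goal}).
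\end{proof}

\begin{cor}\label{regular}
If $C$ is strongly regular in $G$, then $I(f,M,C)=\Kot(f,M,C)$.
\end{cor}

\begin{proof}
Put $\phi=f_{P_i}h_M$. By (\ref{orb}), the identity $I^M(\phi,M,C_i)=\Kot^M(\phi,M,C_i)$ reads
\[ \sum_\gm\tau(M_\gm)\,O_\gm(\phi)=\sum_L\iota(M,L)\,\tau(L)\sum_\delta SO_\delta(\phi^L). \]
The sums are over the elliptic classes belonging to $C_i$. This is the stabilization of one strongly regular elliptic stable class (\cite{Debuts}, \cite[\S6.4]{KS}).
\end{proof}

\section{Inner Forms}\label{inner}

Call a distribution on $X(\Aff_f)$ \emph{discrete} if it is a linear combination of irreducible admissible characters, only finitely many of which have vectors fixed by a given compact open subgroup. By (\ref{spectral}), the distribution $h\mapsto I(f_\infty h)$ is discrete.

\begin{prop}\label{discrete}
Let $H$ be quasisplit and cuspidal, and $f'_\infty\in\CC(H)$. Then $h\mapsto ST_g(f'_\infty h)$ is discrete.
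\end{prop}

\begin{proof}
Let $\mathcal A(H)$ be the finite set of classes in $H^1(\Q,H)$ which are trivial at every prime. For $\alpha\in\mathcal A(H)$, the twist $H_\alpha$ comes with an identification $H_\alpha(\Aff_f)=H(\Aff_f)$, defined up to conjugation by $H(\Aff_f)$. We may assume that $f'_\infty=f_\pi$. Let $\Pi_\alpha$ be the packet of $H_\alpha(\R)$ with the same parameter as $\pi$, and put
\[ f_\alpha=(-1)^{q(H_\alpha)-q(H)}\sum_{\pi'\in\Pi_\alpha}f_{\pi'}. \]
By Shelstad's identity for inner forms, $\Theta_{f_\alpha}$ and $S\Theta_{f_\pi}$ agree at stably conjugate points. The proposition will follow from (\ref{spectral}) and the formula
\begin{equation}\label{sumforms}
\sum_{\alpha\in\mathcal A(H)}I^{H_\alpha}(f_\alpha h)=\frac{\ell(H)}{\tau(H)}\,ST_g(f_\pi h).
\end{equation}

The function $f_\alpha$ is stable cuspidal. So \cite[Theorems 5.1 and 6.1]{A89} give
\[ I^{H_\alpha}(f_\alpha h)=\sum_L\frac{\eps_L}{n^{H_\alpha}_L}\sum_\gm\frac{(-1)^{q(J)}\,\tau(J)\,d(J)}{\iota^L(\gm)\,|\ol v(J)|}\,\Psi_L(\gm,f_\pi)\,O_\gm(h_L). \]
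Here $L$ runs over the cuspidal Levi subgroups of $H_\alpha$, $\gm$ runs over the classes of $L(\Q)$ elliptic in $L(\R)$, and $J=L_\gm^\circ$. We may sum instead over conjugacy classes of parabolic subgroups, replacing $n^{H_\alpha}_L$ by $|\mathcal P(L)|$. For a Levi subgroup $L$ of $H$, the map $H^1(F,L)\to H^1(F,H)$ is injective over every field $F\supseteq\Q$. So the pairs consisting of $\alpha$ and a class of parabolic subgroups of $H_\alpha$ correspond to the pairs consisting of a standard parabolic subgroup $LN$ of $H$ and $\beta\in\mathcal A(L)$.

Fix $L$. Since it is quasisplit, every semisimple class in every $L_\beta(\Q)$ transfers to a unique stable class $\delta$ in $L(\Q)$. Fix $\delta$, and now put $J=L^\circ_\delta$. The pairs $(\beta,\gm)$ over $\delta$ come from the classes $x\in H^1(\Q,J)$ which die in $H^1(\Q_p,L)$ for all $p$. Each pair comes from $\ol\iota^L(\delta)/\iota^{L_\beta}(\gm)$ classes $x$, since the fibres of $H^1(\Q,J)\to H^1(\Q,L_\delta)$ are the orbits of $(L_\delta/J)(\Q)$. We have $\tau(J_x)=\tau(J)$. The product formula for Kottwitz signs gives $(-1)^{q(J_x)}=e(\ol J)\prod_pe(J_{x_p})$. Thus $\delta$ contributes
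\begin{equation}\label{contrib}
\frac{\Psi_L(\delta,f_\pi)}{\ol\iota^L(\delta)\,\ol v(J)}\;\tau(J)\sum_x d(J_x)\prod_pe(J_{x_p})\cdot O_{\delta_x}(h_L).
\end{equation}

Now prescribe the classes $x_p$ at all primes, almost all trivial. Let $T$ be an elliptic torus of $J$, and hence of $L$. The fibre of $H^1(\R,T)\to H^1(\R,J)$ over $x_\infty$ has $d(J_{x_\infty})$ elements. By \cite[\S2]{K86}, a family $(x_v)$ is global exactly when its sum in $\pi_1(J)_{\Gamma_\Q,\tors}$ is zero, and it then has $|\ker^1(\Q,J)|$ preimages. By Lemma \ref{coh}(1), the sum of $d(J_x)$ over the $x$ with the prescribed localizations is therefore
\[ \frac{|\ker^1(\Q,J)|\cdot|H^1(\R,T)|}{|\pi_1(J)_{\Gamma_\Q,\tors}|}=\frac{\ell(L)}{\tau(J)}. \]
So the part of (\ref{contrib}) following the fraction equals $\ell(L)\,SO_\delta(h_L)$. Comparing with (\ref{term}) and using Lemma \ref{coh}(2) gives (\ref{sumforms}).
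\end{proof}

\section{An Auxiliary Prime}\label{prime}

We now pass from the regular terms to the totals.

\subsection{Iwahori Functions}

Let $X$ be a split reductive group over $\Z_p$, with Borel subgroup $B=AN$. Put $K=X(\Z_p)$, and let $\mathcal I\subseteq K$ be the Iwahori subgroup attached to $B$. View unramified quasicharacters $\chi$ of $A(\Q_p)$ as characters of $X_*(A)$. Write $m(\pi,\chi)$ for the multiplicity of $\chi$ in the normalized Jacquet module of a representation $\pi$ of $X(\Q_p)$.

For $\nu\in X_*(A)$ strictly dominant and $t=\nu(p)$, put $\phi_{X,\nu}=\delta_B(t)^{-1/2}e_{\mathcal It\mathcal I}$. Every element of $\mathcal It\mathcal I$ is conjugate to an element of $tA(\Z_p)$, and so is strongly regular. By \cite{Ca},
\begin{equation}\label{cass}
\tr\pi(\phi_{X,\nu})=\sum_\chi m(\pi,\chi)\,\chi(\nu).
\end{equation}
Applying this to principal series shows that the constant term of $\phi_{X,\nu}$ is $\sum_{w\in\Omega_X}e_{w(t)A(\Z_p)}$.

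Let $c_X(\chi)$ be the density of the closed dominant chamber of $X^*(A)_\R$ at the point $\log|\chi|$. Thus $\sum_wc_X(w\chi)=1$. Let $\ol e_K$ be the average of $e_{gKg^{-1}}$ over representatives $g$ for the finite group $X_\ad(\Q_p)/X(\Q_p)X_\ad(\Z_p)$.

\begin{lemma}\label{sph}
For every irreducible admissible representation $\pi$,
\[ \tr\pi(\ol e_K)=\sum_\chi m(\pi,\chi)\,c_X(\chi). \]
\end{lemma}

\begin{proof}
Both sides vanish unless $\pi$ is a subquotient of an unramified principal series.

Suppose first that $X$ has connected center, so that $\ol e_K=e_K$. If $m(\pi,\chi)c_X(\chi)\neq0$, then $\pi$ embeds in $\mathrm{Ind}_B^X\chi$, and $|\chi(\alpha^\vee)|\geq1$ for all $\alpha>0$. Let $M$ be the standard Levi subgroup whose roots give equality. The principal series of $M$ induced from $\chi$ is unitary up to a twist. It is irreducible, since $M$ has connected center \cite{Keys}. So $\mathrm{Ind}_B^X\chi$ has a unique irreducible subrepresentation, its Langlands subrepresentation. This is spherical by the Gindikin--Karpelevich formula. Hence the right side of the lemma vanishes for nonspherical $\pi$. Its sum over the constituents of a principal series is $\sum_wc_X(w\chi)=1$. So it equals $1$ on the spherical constituent.

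In general, embed $X$ in a split group $\tilde X$ with connected center and the same derived group. Then $\pi$ occurs in the restriction of an irreducible subquotient $\tilde\pi$ of an unramified principal series of $\tilde X$. This restriction is a finite sum of conjugates of $\pi$ under the split torus of $\tilde X$. Neither side of the lemma changes under such conjugation, so it is enough to check the formula for $\tilde\pi|_X$. There it follows from the first case, because $\tilde\pi^K=\tilde\pi^{\tilde X(\Z_p)}$ and $c_X(\chi)$ depends only on the values of $\chi$ on coroots.
\end{proof}

\subsection{Choice of the Prime}

Return to $G$ and $f=f_\infty h$. For almost all $p$ we have $h=h^pe_{K_p}$, with $K_p=G(\Z_p)$.

\begin{lemma}\label{choice}
There is a number field such that, for almost all primes $p$ splitting completely in it, $G$ is split at $p$ and $I(f_\infty h^p\ol e_{K_p})=I(f)$.
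\end{lemma}

\begin{proof}
Let $T$ be a maximal $\Q$-torus of $G_\ad$, split by a Galois extension $E$. Let $\Sigma$ be a finite set of primes outside which $h$ is the unit and $T$ extends to an integral subtorus. Suppose that $p\notin\Sigma$ splits completely in a sufficiently large ray class field of $E$. Then a prime of $E$ above $p$ has a totally positive generator $\theta$ which is close to $1$ above $\Sigma$.

For $\nu\in X_*(T)$ put $y=N_{E/\Q}(\nu(\theta))\in G_\ad(\Q)$. At $\infty$ and at the primes of $\Sigma$, the element $y$ lies in the image of $G(\Q_v)$. At the remaining primes other than $p$ it is integral. By (\ref{spectral}), $I$ is invariant under conjugation by $y$. Therefore $I(f_\infty h^pe_{yK_py^{-1}})=I(f)$. At $p$ the element $y$ has valuation $\nu$. So these elements represent every class of $G_\ad(\Q_p)/G(\Q_p)G_\ad(\Z_p)$.
\end{proof}

\subsection{The Totals}

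\begin{prop}\label{total}
For all $f_\infty\in\CC(G)$ and all $h$, we have $I(f)=\Kot(f)$.
\end{prop}

\begin{proof}
Choose a finite set of primes outside which $K_p$ is hyperspecial and $h$ is the unit. Let $\mathcal H$ be the finite set of cuspidal elliptic endoscopic groups unramified outside it. Choose a large prime $p$ as in Lemma \ref{choice}, at which every $H\in\mathcal H$ is split and $e_{K_p}$ transfers to $e_{H(\Z_p)}$. Identify the split maximal tori of $G$ and $H$ over $\Q_p$, with compatible positive roots. Define distributions on $G(\Q_p)$ and $H(\Q_p)$ by
\[ D_G(\phi)=I(f_\infty h^p\phi),\qquad S_H(\phi)=\iota(G,H)\,ST_g\bigl(f^H_\infty(h^p)^H\phi\bigr). \]
By (\ref{spectral}) and Proposition \ref{discrete}, each is a combination of irreducible characters, finitely many of them Iwahori-spherical. Form the same combinations of the numbers $m(\pi,\chi)$, and call the resulting finitely supported functions $m(\chi)$ and $m_H(\chi)$.

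On the split torus, $\Delta_p/\Delta_{IV}$ is a constant times an $\Omega_H$-invariant unitary character $\omega$. The matching of the units shows that the constant is $1$ and that $\omega$ is unramified. Let $\Omega^H$ be the set of $w\in\Omega_G$ which carry the dominant chamber of $G$ into that of $H$. Comparing constant terms, we see that
\[ \sum_{w\in\Omega^H}\omega(w\nu)\,\phi_{H,w\nu} \]
is a transfer of $\phi_{G,\nu}$. The transfer of $\phi_{G,\nu}$ to a group which is not split at $p$ is $0$. So groups outside $\mathcal H$ do not contribute to $\Kot(f_\infty h^p\phi_{G,\nu})$.

All these functions are supported on strongly $G$-regular elements. Corollary \ref{regular} and (\ref{cass}) therefore give
\[ \sum_\chi m(\chi)\,\chi(\nu)=\sum_{H\in\mathcal H}\sum_\chi m_H(\chi)\sum_{w\in\Omega^H}(\chi\omega)(w\nu) \]
for all strictly dominant $\nu$. Distinct characters of $X_*(A)$ are linearly independent on this semigroup. So the identity persists when each character is replaced by its image under $c_G$. The chambers indexed by $\Omega^H$ tile the dominant chamber of $H$, and $|\omega|=1$. Hence
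\[ \sum_{w\in\Omega^H}c_G(w^{-1}(\chi\omega))=c_H(\chi). \]
By Lemma \ref{sph}, we conclude that $D_G(\ol e_{K_p})=\sum_HS_H(\ol e_{H(\Z_p)})$. The left side is $I(f)$ by the choice of $p$. Each $S_H$ is stable, and so invariant under $H_\ad(\Q_p)$. Thus the right side is $\Kot(f)$.
\end{proof}

\section{Varying the Weight}\label{weight}

\subsection{A Limit Formula}

For $P\in\Sym(\TT_\C)$, write $\partial(P)$ for the corresponding differential operator on $\TT$.

\begin{lemma}\label{limit}
Let $J$ be a connected reductive group over $\R$. Let $\TT$ be a Cartan subalgebra of its Lie algebra $\mathfrak j$, all of whose roots are imaginary. Let $u\in J(\R)$ be unipotent. There is a $P\in V(J_\C,u)$ such that
\[ O_{\log u}(\psi)=(\partial(P)F_\psi)(0) \]
for every $\psi\in C_c^\infty(\mathfrak j)$ with the following properties: its regular orbital integrals vanish off the conjugates of $\TT$, and $F_\psi(Y)=\wp_J(Y)O_Y(\psi)$ extends smoothly to $\TT$.
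\end{lemma}

\begin{proof}
Use an invariant form to define Fourier transforms and to identify $\TT$ with its dual. Let $\hat O$ be the Fourier transform of the measure $O_{\log u}$. It is an invariant distribution, killed by the invariant constant coefficient operators without constant term. By Harish-Chandra's theorems it is a locally integrable function. Since there are no real roots, $\wp_J\hat O$ extends analytically to $\TT$, where it is a harmonic polynomial $P_0$. By homogeneity $P_0$ has degree $d_u$.

Let $\mathcal M$ be the $\mathcal D$-module on $\mathfrak j_\C$ defined by the differential equations just mentioned, including invariance. Hotta and Kashiwara \cite[\S\S5--6]{HK} show that
\[ \mathcal M=\bigoplus_EE\otimes\mathcal M_E, \]
where $E$ runs over the irreducible representations of $\Omega_J$ and $\mathcal M_E$ is simple. The Fourier transform of $\mathcal M_E$ has for its support the closure of the orbit $\log u_E$. The solutions belonging to the summand $E$ restrict on $\TT$ to the functions $P/\wp_J$, with $P$ harmonic and $E$-isotypic.

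The measure $O_{\log u}$ is killed by the ideal of the closure of its complex orbit. So the quotient of $\mathcal M$ generated by $\hat O$ involves only those $E$ for which $u_E$ lies in the closure of the class of $u$. The same is then true of $P_0$. Classes in the boundary have $d_{u_E}>d_u$. By Section \ref{springer}, it follows that $P_0\in V(J_\C,u)$.

Let $\check\psi$ be the inverse Fourier transform of $\psi$. The Fourier transform of a regular semisimple orbit not meeting $\TT$ vanishes on the regular elements of $\TT$. For regular $Y\in\TT$, the Fourier transform of $\wp_J(Y)O_Y$ at $Z\in\TT$ is a constant times $\wp_J(Z)^{-1}\sum_{w\in\Omega_{J,\R}}\mathrm{sgn}(w)e^{i(wY,Z)}$ \cite{Ro78}. By the Weyl integration formula, the regular orbital integrals of $\check\psi$ therefore vanish off the conjugates of $\TT$, and $F_{\check\psi}$ is a constant times the inverse Fourier transform of $F_\psi$. A second use of that formula gives
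\[ O_{\log u}(\psi)=\int_{\mathfrak j}\hat O\,\check\psi=c\int_\TT P_0\,F_{\check\psi}=c'\,(\partial(P_0)F_\psi)(0), \]
with constants independent of $\psi$.
\end{proof}

\subsection{Exponential Polynomials}

Fix an elliptic torus $T$ of $G$ and a discrete series representation $\pi(\chi,B)$. For dominant $\mu\in X^*(T)$, let $f_\mu$ be the pseudocoefficient of $\pi(\chi\mu,B)$, and put $\lambda=d\chi+\rho_B+\mu$. We regard elements of $\Sym(\TT_\C)$ as polynomials in $\lambda$.

\begin{defn}
For a conjugacy class $C$ of $G(\C)$, let $\mathcal F(C)$ be the span of the functions $\mu\mapsto\mu(t)^{-1}P(\lambda)$. Here $t\in T(\C)$, the element $u\in G_t^\circ$ is unipotent, $tu\in C$, and $P\in V(G_t^\circ,u)$.
\end{defn}

The spaces $\mathcal F(C)$ are linearly independent. Indeed, the dominant weights form a monoid which generates $X^*(T)$. So a finite sum $\sum_t\mu(t)^{-1}P_t(\lambda)$ vanishes on it only if every $P_t$ is zero. For fixed $t$, the spaces $V(G_t^\circ,u)$ are independent.

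\begin{prop}\label{expoly}
\begin{enumerate}
\item If $\gm\in G(\R)\cap C$, then $\mu\mapsto O_\gm(f_\mu)$ lies in $\mathcal F(C)$.
\item If $(H,H,\delta)$ has type $(G,C)$, then $\mu\mapsto\Psi_H(\delta,f_\mu^H)$ lies in $\mathcal F(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\chi_w=w\chi\cdot e^{w\rho_B-\rho_B}$. By (\ref{char}), on $T(\R)$ we have
\begin{equation}\label{numG}
\Theta_{f_\mu}(t)=\Delta_B(t^{-1})^{-1}\sum_{w\in\Omega_{G,\R}}\pm\,\chi_w(t)^{-1}(w\mu)(t)^{-1},
\end{equation}
with signs independent of $\mu$.

Let $\gm=\sigma u$ be the Jordan decomposition. If $\sigma$ is not elliptic, the regular orbital integrals of $f_\mu$ vanish near $\sigma$, and so $O_\gm(f_\mu)=0$. Otherwise we may assume that $\sigma\in T(\R)$. Put $J=G_\sigma^\circ$ and $t=\sigma\exp Y$, with $Y\in\TT$ small. Then
\[ e^{\rho_B(Y)}\Delta_B(t^{-1})^{-1}=j(Y)/\wp_J(Y), \]
where $j$ is analytic and $j(0)\neq0$. The square of the left side is a constant times $D^G_T(t)^{-1}$. So $j^2$, and hence $j$, is $\Omega_J$-invariant. Now (\ref{numG}) becomes
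\begin{equation}\label{germ}
\wp_J(Y)\,\Theta_{f_\mu}(\sigma\exp Y)=j(Y)\sum_wc_w\,(w\mu)(\sigma)^{-1}e^{-(w\lambda)(Y)},
\end{equation}
with $c_w$ independent of $\mu$.

By Harish-Chandra's descent, there is a $\psi\in C_c^\infty(\mathfrak j)$ with $O_Y(\psi)=\beta(Y)\,O_{\sigma\exp Y}(f_\mu)$. Here $\beta$ is an invariant cutoff function, equal to $1$ near the nilpotent cone and supported in a small invariant neighborhood of it. By (\ref{orb}) and (\ref{germ}), Lemma \ref{limit} applies to $\psi$. For $P$ harmonic and $j$ invariant, one has $\partial(P)(jF)(0)=j(0)\,\partial(P)F(0)$. Therefore
\[ O_\gm(f_\mu)=\sum_wc'_w\,(w\mu)(\sigma)^{-1}P(w\lambda), \]
with $P\in V(J_\C,u)$ and $c'_w$ independent of $\mu$. The term indexed by $w$ lies in $\mathcal F(C)$, with $t=w^{-1}\sigma$. This proves (1).

For (2), identify $T$ with an elliptic torus of $H$ containing $\delta$, and let $B_H$ be the Borel subgroup determined by $B$. By \cite[\S7]{K90},
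\[ \Delta_\infty(t,t)=c\,\chi_{G,H}(t)\,\Delta_B(t^{-1})\,\Delta_{B_H}(t^{-1})^{-1}, \]
where $\chi_{G,H}$ is a quasicharacter such that $d\chi_{G,H}+\rho_B-\rho_{B_H}$ is $\Omega_H$-invariant. Replacing the second argument by $wt$ changes the factor by a constant sign. So (\ref{orb}) and (\ref{numG}) give
\[ S\Theta_{f^H_\mu}(t)=c\,\chi_{G,H}(t)\,\Delta_{B_H}(t^{-1})^{-1}\sum_{w\in\Omega_G}\pm\,\chi_w(t)^{-1}(w\mu)(t)^{-1}. \]
Put $J'=H_\delta^\circ$. As before, $\wp_{J'}(Y)\,S\Theta_{f_\mu^H}(\delta\exp Y)$ has the form (\ref{germ}), with $\sigma=\delta$ and with $j$ invariant under $\Omega_{J'}$. The stable character extends analytically to $T(\R)$. Applying the harmonic operator $\partial(\varpi_{J'})$ at $Y=0$, we obtain
\[ \Psi_H(\delta,f_\mu^H)=\sum_wc''_w\,(w\mu)(\delta)^{-1}\varpi_{J'}(w\lambda). \]
This lies in $\mathcal F(C)$ by the definition of the type.
\end{proof}

\section{Comparison}\label{comparison}

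We prove the following by induction on $\dim G$. For each $h$ there is a finite set $S_0$ such that $I(f_\infty h,M,C)=\Kot(f_\infty h,M,C)$ for all $S\supseteq S_0$, all $f_\infty\in\CC(G)$, and all types.

Take $S_0$ large enough for the expansion (\ref{arthur}), and for the statement to hold for each $(M,h_M)$ with $M$ a proper cuspidal Levi subgroup. Both sides vanish if $M$ is not cuspidal. By Proposition \ref{descent} and induction, the identity therefore holds for every type with $M\neq G$. Subtracting these types from Proposition \ref{total} leaves
\[ \sum_C\bigl[I(f_\infty h,G,C)-\Kot(f_\infty h,G,C)\bigr]=0. \]

Write $\pi=\pi(\chi,B)$ and take $f_\infty=f_\mu$. The terms which can contribute form a finite set independent of $\mu$. They depend on $\mu$ only through $O_\gm(f_\mu)$ and $\Psi_H(\delta,f_\mu^H)$. By Proposition \ref{expoly}, the bracket indexed by $C$ lies in $\mathcal F(C)$. These spaces are independent, so every bracket vanishes identically. Setting $\mu=0$ gives the identity for $f_\pi$, and linearity completes the induction. This proves Theorem \ref{main}.

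The image of $\delta$ is a central element $z$ exactly when $\delta=z$ under the inclusion $Z(G)\subseteq Z(H)$. Also $V(M,u)\subseteq V(G,U)$ when $U$ is induced from the class of $u$ \cite{LS}. Corollary \ref{central} follows by summing over types.

\section{The Case $\Gamma=G(\Z)$}\label{integral}

Let $G$ be an adjoint Chevalley group of rank $r$ with $-1\in\Omega_G$, and put $K=G(\hat\Z)$. Let $\pi=\pi(\chi,B)$. The centralizer of its Langlands parameter is the group $\hat T[2]$ of elements of order at most $2$ in $\hat T$. Each $s\in\hat T[2]$ gives a split endoscopic group $H_s$. The parameter factors through $\hat H_s$, and defines a discrete series packet $\Pi_s$. Put
\[ \langle s,\pi\rangle=\prod_\alpha\omega_\alpha^\vee(s), \]
where $\alpha$ runs over the compact simple roots of $B$ and $\omega^\vee_\alpha$ is the fundamental coweight.

For a cuspidal Levi subgroup $L$ of $H_s$, let $d_1,\dots,d_r$ be the degrees of the basic invariants of $\Omega_L$ on the full Cartan subalgebra, and put
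\[ \zeta_L=\prod_{i=1}^r\zeta(1-d_i). \]
Let $\Phi_L(1,\Theta_{\Pi_s})$ be the limit of $|D^{H_s}_L|^{1/2}\Theta_{\Pi_s}$ at $1$ along an elliptic torus of $L$. By \cite{SpPhi}, it is an explicit alternating sum of Weyl dimension polynomials.

\begin{thm}\label{levelone}
For every type $(M,U)$ with $U$ unipotent,
\[ I(f_\pi e_K,M,U)=2^{-r}\sum_{s\in\hat T[2]}\langle s,\pi\rangle\sum_L\frac{\zeta_L}{n_L^{H_s}}\,\Phi_L(1,\Theta_{\Pi_s}). \]
The inner sum is over the classes of cuspidal Levi subgroups $L$ of $H_s$ such that $(H_s,L,1)$ has type $(M,U)$.
\end{thm}

\begin{proof}
Since $\hat G$ is simply connected, all endoscopic groups are split. Use the trivial extensions of $\eta$, and normalize each $\Delta_v$ to equal $\Delta_{IV}$ on the split torus. Then the product formula holds, and $e_K$ transfers to $e_{H(\hat\Z)}$ (\cite{Ngo}, and \cite{Hales} for small primes). At $\infty$ this is the Whittaker normalization, so $\tr\Pi_s(f_\pi^{H_s})=\langle s,\pi\rangle$ \cite{Sh08}.

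The group $\Out(H)$ acts freely on the packets of $H$ which transfer to that of $\pi$. As $H$ varies, the orbits are indexed by $\hat T[2]/Z(\hat G)$. Also $\tau(G)=|Z(\hat G)|$ and $\ell(G)=2^r$. By Theorem \ref{main}, (\ref{term}) and (\ref{const}), it remains to show that
\begin{equation}\label{volume}
(-1)^n\,\ell(L)\,\ol v(L)^{-1}\vol(L(\hat\Z))^{-1}=\zeta_L,\qquad n=\dim A_L.
\end{equation}

Define the Tamagawa measure by a generating invariant form over $\Z$. Let $T_L$ be an elliptic torus of $L$. The volumes of $L(\hat\Z)$ and of $\ol L(\R)/T_L(\R)$ depend only on $n$ and the root system of $L$. The measure on $A_L(\R)^+$ is given by the lattice $X^*(L)=X^*(T_L)^{\Gamma_\R}$. Write
\[ T_L\cong\mathbb G_m^i\times(\mathrm{Res}_{\C/\R}\mathbb G_m)^j\times U(1)^k. \]
Then $n=i+j$, $r-n=j+k$ and $\ell(L)=2^k$. Modulo $A_L(\R)^+$, each factor of the first kind has volume $2$, and each of the others has the volume of the unit circle. It follows that $\vol(T_L(\R)/A_L(\R)^+)/\ell(L)$ depends only on $n$ and $r$.

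We may therefore replace $L$ by $L_\simp\times\mathbb G_m^n$ in (\ref{volume}). Each $\mathbb G_m$ contributes $-\frac12=\zeta(0)$. For $L_\simp$, (\ref{volume}) is Harder's formula (\cite{Harder}, see \cite[\S6]{Sp}).
\end{proof}

For example, let $G=\mathrm{PGSp}_4$, with parameter given by odd integers $a>b>0$ as in \cite{Sp}. Write $M_1$, $M_2$ and $A$ for the Siegel, Klingen and minimal Levi subgroups. For $L=G,M_1,M_2,A$, the values of $\Phi_L$ are
\[ -\tfrac1{24}ab(a^2-b^2),\qquad -2(a-b),\qquad -2b,\qquad 8. \]
For the proper endoscopic group they are $ab$, $-2a$, $-2b$ and $4$, and both intermediate Levi subgroups belong to $M_1$. Theorem \ref{levelone} gives the following table. All other unipotent types contribute zero.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\text{type}&(G,1)&(G,\text{minimal})&(M_1,1)&(M_2,1)&(A,1)\\ \hline
\pi\text{ holomorphic}&\frac{ab(a^2-b^2)}{2^93^35}&-\frac{ab}{288}&\frac b{24}&-\frac b{48}&0\\
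\pi\text{ large}&\frac{ab(a^2-b^2)}{2^93^35}&\frac{ab}{288}&-\frac a{24}&-\frac b{48}&\frac14
\end{array} \]
The row sums are the central terms computed in \cite{Sp}. (The last section of the arXiv version prints the linear term for large $\pi$ as $-b/24$. The stable and endoscopic sums in its preceding section give $-(2a+b)/48$, as here.)

As a further check, take $\mathrm{PGSp}_6$ and the holomorphic representation of scalar weight $k$. Grouped as in Corollary \ref{central}, the classes of dimensions $10$ and $12$ contribute $-(2k-4)/(2^93^25)$ and $1/(2^73^3)$. These are twice the coefficients of $N^{-5}$ and $N^{-6}$ in Tsushima's dimension formula for level $N$, quoted in \cite[\S1]{Wak}.

\end{document}
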